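\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BS}{\mathbb S}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
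\newcommand{\la}{\lambda}

\begin{document}

\title[Schur--Weyl dualities for braid groups]{Chord diagrams and the classification of Schur--Weyl dualities for braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite dimensional simple modules $V$ for the quantum group of a simple Lie algebra such that the braid group generates the endomorphism algebra of $V^{\ot r}$ for every $r$. Besides the strongly multiplicity free modules and the spin modules of type $B$, there are exactly ten. Seven of the ten retain the property when braids are replaced by pure braids or, equivalently, by chord diagrams. If the centraliser of an arbitrary, possibly disconnected, group is allowed, the only additions are the natural modules of type $D$ and the adjoint module of $\fsl_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schur--Weyl duality and its orthogonal and symplectic counterparts \cite{Br} describe the centraliser of a tensor power by operators which involve two tensor factors at a time. For quantum groups these operators are $R$-matrices, and the centralisers become quotients of the group algebras of the braid groups \cite{J,LR}.

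The braid groups act on the tensor powers of every finite dimensional module $V$. So, classically, do the algebras $T_r$ of chord diagrams, whose generators $t_{ij}$ act by the tempered Casimir element. Lehrer and Zhang \cite{LZ06} proved that these actions yield all endomorphisms when $V$ is strongly multiplicity free. In \cite{LZ23} they made the action of $T_r$ the basis of their polar Brauer category, and observed that its usefulness depends on the choice of modules.

The purpose of this paper is to decide exactly which modules satisfy a first fundamental theorem of this kind.

\subsection{The classification}
Let $\fg$ be a complex simple Lie algebra and $V=V_\la$ a non-trivial finite dimensional simple module. Let $V_q$ be the corresponding $\U_q(\fg)$-module, where $q$ is an indeterminate. Fundamental weights are numbered as in Bourbaki, and pairs $(\fg,V)$ are taken up to isomorphism, so that modules differing by an automorphism of $\fg$ are identified.

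\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The braid group generates $\End_{\U_q(\fg)}(V_q^{\ot r})$ for all $r$.
\item[(b)] $T_r$ and the symmetric group $\Sym_r$ generate $\End_\fg(V^{\ot r})$ for all $r$.
\item[(c)] The statement in {\rm(b)} holds for all $r\le \operatorname{rank}\fg+1$.
\item[(d)] $V$ is one of the following:
\begin{enumerate}
\item[(i)] a simple $\fsl_2$-module, the natural module of $\fsl_n$, $\fso_{2n+1}$ or $\fsp_{2n}$, or the $7$-dimensional module of $G_2$;
\item[(ii)] the spin module of $\fso_{2n+1}$;
\item[(iii)] one of the ten modules in the table below.
\end{enumerate}
\end{enumerate}
\[
\begin{array}{c|ccccccc|ccc}
\fg&B_2&B_2&B_3&C_3&C_4&G_2&F_4&B_4&B_5&B_6\\
\la&2\om_2&3\om_2&2\om_3&\om_2&\om_3&\om_2&\om_4&2\om_4&2\om_5&2\om_6\\
\dim V&10&20&35&14&48&14&26&126&462&1716
\end{array}
\]
The pure braid group suffices in {\rm(a)}, or equivalently $T_r$ suffices in {\rm(b)}, for all of these modules except the last three in the table.
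\end{theorem}

Thus for the modules in (d), and for no others, the multiplicity spaces of every tensor power are pairwise non-isomorphic irreducible braid group representations.

The natural module of $\fso_{2n}$ is absent because the Brauer algebra is the centraliser of the disconnected group $\mathrm O_{2n}$. We also classify dualities of that kind.

\begin{theorem}\label{thm:groups}
There is a group $K\subset \mathrm{GL}(V)$ such that $T_r$ and $\Sym_r$ generate exactly $\End_K(V^{\ot r})$ for all $r$ if and only if $V$ is listed in Theorem \ref{thm:main}, or is the natural module of $\fso_{2n}$ $(n\ge3)$, or is the adjoint module of $\fsl_3$.
\end{theorem}

\subsection{Outline of the proof}
The property in question passes to Levi subalgebras. In Section \ref{sect:obs} we find enough minimal obstructions to reduce the problem to the modules $V_{k\om_n}$ of type $B_n$ and four isolated cases.

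In Section \ref{sect:spin} we use polar diagrams to show that, for all $n$ and $k$, the centralisers of $V_{k\om_n}$ are generated by operators on two tensor factors. Whether braids suffice then depends only on whether the eigenvalues of the $R$-matrix are distinct. This arithmetic condition is what stops the table at $B_6$. Section \ref{sect:sp} treats type $C$ by a similar method, and Section \ref{sect:exc} treats the exceptional types by a trace identity. All numerical verifications can be done by hand.

\subsection{Related work}
The modules in (i) are the strongly multiplicity free ones, for which we quote \cite{LZ06}; see \cite{Mo} for a diagrammatic proof in type $G_2$. The centralisers of spin modules were determined by Wenzl \cite{W12}. He also found that braids do not suffice for the minuscule modules of $E_6$ and $E_7$ \cite{W03}. Restriction to Levi subalgebras, and the division of a tensor power into old and new parts, are taken from these two papers. The occurrence of type $C_3$ in the new part for $F_4$ is noted in \cite{MW}. We know of no earlier classification.

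Two of our obstructions adapt known ideas. One is the use of the Chevalley involution on zero weight spaces by Millson and Toledano Laredo \cite{MT}. The other is Kostant's description \cite{Ko} of Casimir eigenspaces by abelian ideals, whose effect in the fifth tensor power of the adjoint module of $F_4$ is visible in \cite{We}. For the passage between braids and infinitesimal braids see also \cite{Ma}.

\section{Chord diagrams and multiplicity spaces}

\subsection{Four algebras of endomorphisms}
Fix an invariant form on $\fg$, let $t\in\fg\ot\fg$ be the corresponding tempered Casimir element, and put $c(\mu)=(\mu,\mu+2\rho)$. Write $t_{ij}$ and $\tau_{ij}$ for $t$ and the flip acting on factors $i,j$ of $V^{\ot r}$. We have algebras
\[
\CC_r\subset\CA_r\subset\CQ_r\subset\CE_r=\End_\fg(V^{\ot r}).
\]
Here $\CC_r$ is generated by the $t_{ij}$, $\CA_r$ by the $t_{ij}$ and $\tau_{ij}$, and $\CQ_r$ by the copies of $\CE_2$ on all pairs of factors. All four are closed under Hermitian adjoints, hence semi-simple. If $\CA_2=\CE_2$ then $\CA_r=\CQ_r$, and if $\CC_2=\CE_2$ then $\CC_r=\CQ_r$. Call $V$ \emph{full} if $\CA_r=\CE_r$ for all $r$.

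Let $H_r(\mu)=\Hom_\fg(V_\mu,V^{\ot r})$. Then $\CA_r=\CE_r$ if and only if the non-zero $H_r(\mu)$ are simple and pairwise non-isomorphic $\CA_r$-modules. On $H_r(\mu)$,
\begin{equation}\label{eq:sum}
2\sum_{i<j}t_{ij}=c(\mu)-rc(\la).
\end{equation}

\begin{lemma}\label{lem:braid}
The braid group generates $\End_{\U_q(\fg)}(V_q^{\ot r})$ if and only if $\CA_r=\CE_r$. The pure braid group does so if and only if $\CC_r=\CE_r$.
\end{lemma}
\begin{proof}
Extend scalars to $\C((h))$. By Drinfeld's theorem \cite[Ch.~XIX]{K}, the braid representation is equivalent to one with
$\sigma_i=\Phi_i^{-1}\tau_{i,i+1}e^{ht_{i,i+1}/2}\Phi_i$, where $\Phi_i\in1+h^2\CC_r[[h]]$. The algebra it generates lies in $\CA_r((h))$. It contains $\sigma_i$ and $(\sigma_i^2-1)/h$, whose constant terms generate $\CA_r$, so its dimension is $\dim\CA_r$. Likewise the pure braid generators lie in $\CC_r[[h]]$ and equal $1+ht_{ij}$ modulo $h^2$, so they generate an algebra of dimension $\dim\CC_r$. The quantum centraliser has dimension $\dim\CE_r$.
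\end{proof}

\subsection{Levi subalgebras}
Let $I$ be a connected subdiagram of the Dynkin diagram on which $\la$ is non-zero. Let $\fg_I$ be its simple Lie algebra, and $V_I$ the $\fg_I$-module generated by the highest weight vector of $V$. We say that $(\fg,V)$ \emph{contains} $(\fg_I,V_I)$.

\begin{lemma}\label{lem:levi}
If $r\la-\mu$ is a sum of simple roots from $I$, then $H_r(\mu)$ equals the corresponding multiplicity space of $V_I^{\ot r}$. The $\tau_{ij}$ agree, and the $t_{ij}$ agree up to one additive constant. In particular, the equality $\CA_r=\CE_r$ passes from $V$ to $V_I$.
\end{lemma}
\begin{proof}
Vectors of weight $\mu$ lie in $V_I^{\ot r}$, which is killed by the positive root vectors outside $\fg_I$. The terms of $t$ involving these root vectors vanish on $V_I\ot V_I$. The part of the Cartan subalgebra orthogonal to $\fg_I$ acts on $V_I$ by scalars.
\end{proof}

\subsection{Restrictions on submodules}
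Let $r=s+1\ge3$, and assume that $\CA_j=\CE_j$ for $j\le s$. A non-zero $\CA_r$-submodule $H\subset H_r(\mu)$ restricts to $\CA_s$ as $\bigoplus m_\nu H_s(\nu)$, where $m_\nu\le[V_\nu\ot V:V_\mu]$. We call the $\nu$ which occur the \emph{predecessors} of $H$. Put
\[
\Delta(\nu,\mu)=2\bigl(c(\nu)-sc(\la)\bigr)-(s-1)\bigl(c(\mu)-c(\nu)-c(\la)\bigr).
\]

\begin{lemma}\label{lem:test}
With these assumptions, the following hold.
\begin{enumerate}
\item The mean eigenvalue of $2t_{12}$ on $H$ is $(c(\mu)-rc(\la))/\binom r2$, and
\begin{equation}\label{eq:trace}
\sum_\nu m_\nu\dim H_s(\nu)\,\Delta(\nu,\mu)=0.
\end{equation}
\item If $\tau_{12}$ is a scalar on $H$, then so is $t_{12}$.
\item Suppose that $H_{r-2}(\kappa)$ occurs exactly once in $H$, inside $H_s(\nu)$. Then $V_\mu\subset V_\kappa\ot V_\xi$ for some $\xi$ such that $H_2(\xi)$ occurs in $H$ and
\[
c(\xi)-2c(\la)=c(\mu)-2c(\nu)+c(\kappa).
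\]
\item If $V$ is self-dual, then $H_3(\la)$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
The $t_{ij}$ are conjugate under $\Sym_r$. So \eqref{eq:sum} gives (2) and the first part of (1). Comparing the mean on $H$ with the means on the $H_s(\nu)$ gives \eqref{eq:trace}.

In (3), the copy of $H_{r-2}(\kappa)$ determines a line in $\Hom_\fg(V_\mu,V_\kappa\ot V\ot V)$. This line is stable under $\CE_2$ on the last two factors, and therefore belongs to one $V_\kappa\ot V_\xi$. As $\tau_{sr}$ is a scalar on it, $\sum_{i<s}t_{is}$ and $\sum_{i<s}t_{ir}$ act on it in the same way. Now apply \eqref{eq:sum}.

In (4), identify $H_3(\la)$ with $\CE_2$ by duality. The projection of the last two factors onto the trivial module has rank one. Its image is spanned by $1\in\CE_2$, which generates the module. A semi-simple module generated by the image of a rank one idempotent is simple.
\end{proof}

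\section{Obstructions}\label{sect:obs}

A \emph{coincidence} in degree $r$ is a pair $\mu\ne\mu'$ such that $H_r(\mu)$ and $H_r(\mu')$ have isomorphic non-zero submodules. It implies that $\CA_r\neq\CE_r$.

\begin{proposition}\label{prop:obs}
There is a coincidence in each of the following cases:
\begin{enumerate}
\item $(A_2,k\om_1)$ and $(B_2,k\om_1)$ with $k\ge2$, in degree $3$;
\item $(D_m,\om_1)$ with $m\ge3$, in degree $m$, where $(D_3,\om_1)=(A_3,\om_2)$;
\item $(B_3,\om_2)$, $(C_3,\om_3)$ and $(F_4,\om_1)$, in degrees $3$, $4$ and $5$ respectively;
\item $(C_5,\om_4)$, in degree $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $L,L'$ be the $\mathrm{GL}_3$-modules with highest weights $\pi=(2k,k-1,1)$ and $\pi'=(2k-1,k+1,0)$. Then $L'$ is the twist of $L$ by $g\mapsto\det(g)^{2k}\,(g^T)^{-1}$. This automorphism fixes the permutation matrices. It sends $E_{ij}E_{ji}$ to $E_{ji}E_{ij}$ for $i\ne j$, and these two operators agree in weight $(k,k,k)$. Hence the $(k,k,k)$-weight spaces of $L$ and $L'$ are isomorphic for $\Sym_3$ and the $E_{ij}E_{ji}$.

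Realise $V^{\ot3}$ in the polynomials of degree $(k,k,k)$ in three vectors. For $A_2$, Howe duality identifies the two weight spaces with $H_3(\pi)$ and $H_3(\pi')$, and $t_{ij}$ with $E_{ij}E_{ji}$ plus a constant. For $B_2=\fso_5$ the same formula for $t_{ij}$ holds on the polynomials killed by all Laplacians, including the mixed ones. These decompose under $\mathrm O_5\times \mathrm{GL}_3$ with one summand for each partition having at most three rows and at most five boxes in its first two columns \cite{H,KV}. Both $\pi$ and $\pi'$ qualify. They give the distinct $\fso_5$-weights $(2k,k-1)$ and $(2k-1,k+1)$.

(2), (3) Suppose that $W\subset V$ is an $r$-dimensional subspace stable under the Borel subalgebra, and that $t$ acts on $\Lambda^2W$ by a scalar $a$. Then $\Lambda^rW$ is a line of highest weight vectors on which $\tau_{ij}=-1$ and $t_{ij}=a$. It suffices to find two such subspaces with the same $r$ and $a$ and different weights.

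For $D_m$, take the two Borel-stable maximal isotropic subspaces. For $C_3$ we have $\Lambda^2V=V_{2\om_2}\oplus\C$, so isotropic subspaces again suffice. Take the weights $(1,1,1)$, $(1,1,-1)$, $(1,0,0)$, together with either $(1,-1,1)$ or $(0,1,0)$.

The other two modules are adjoint. There $t(x\wedge y)$ is a linear function of $[x,y]$, so abelian ideals of the Borel subalgebra give $a=0$. For $B_3$ take the roots $\epsilon_1+\epsilon_2$, $\epsilon_1+\epsilon_3$, together with either $\epsilon_1$ or $\epsilon_2+\epsilon_3$. For $F_4$ take $2342$, $1342$, $1242$, $1232$, together with either $1222$ or $1231$.

(4) Use the labels and the rule of \S\ref{app:sp}. The multiplicity spaces labelled $(3,3,3)$ and $(5,1,1)$ both restrict to $\CA_2$ as the single one-dimensional module labelled $(3,1)$. They are therefore isomorphic.
\end{proof}

\begin{corollary}\label{cor:reduce}
Suppose that $\CA_r=\CE_r$ for $r\le\operatorname{rank}\fg+1$. Then either $V$ is in part {\rm(i)} of Theorem \ref{thm:main}, or $(\fg,\la)$ is one of
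\[
(B_n,k\om_n),\quad (C_3,\om_2),\quad (C_4,\om_3),\quad (F_4,\om_4),\quad (G_2,\om_2).
\]
\end{corollary}
\begin{proof}
As $\CA_2$ is commutative, $V\ot V$ is multiplicity free. By Stembridge's classification \cite{St}, this forces $\la=k\om_i$, and in types $F_4$ and $G_2$ it forces $\la$ to be the highest root or the highest short root. By Lemma \ref{lem:levi}, $(\fg,V)$ contains none of the pairs in Proposition \ref{prop:obs}. This settles $F_4$ and $G_2$.

In the other types, if $k\ge2$, obstruction (1) leaves only $A_1$ and $(B_n,k\om_n)$. Let $k=1$. By (2), the node $i$ is not the middle of a subdiagram $A_3$. In types $D$ and $E$ it is then an end node, hence the first node of a subdiagram $D_m$, which is also excluded. In type $A$ it is an end node. In types $B_n$ and $C_n$ we have $i\in\{1,n-1,n\}$, and obstructions (3) and (4) finish the proof.
\end{proof}

\section{Polar diagrams and Cartan powers of spin modules}\label{sect:spin}

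We write $M\sim M'$ if two $\fg$-modules have the same simple constituents, ignoring multiplicities. We shall often use the following remark. If every constituent of $L$ occurs in $M$, then $\id_L$ is a sum of $\fg$-maps which factor through $M$.

\subsection{Generators given by polar diagrams}
Let $N$ be the natural module of $\fg=\fso_{2n+1}$ or $\fsp_{2n}$, with dual bases $(x_a)$, $(x^a)$. We consider a module $M$ with operators $\psi_A(x)$, $x\in N$, in two cases.
\begin{enumerate}
\item[(O)] $M=\BS^{\ot m}$, where $\BS$ is the spin module, and $\psi_A$ is Clifford multiplication on factor $A$.
\item[(Sp)] $M=\Lambda(N\ot\C^s)$, and the $\psi_A$ are the $s$ exterior multiplications and the $s$ contractions.
\end{enumerate}
Let $\BH\in\End(N)\ot\End(V)$ be the action of $t$, and for $j\ge0$ put
\[
Z^j_{AB}=\sum_{a,b}\psi_A(x^a)\psi_B(x^b)\ot(x_a,\BH^jx_b)\in\End_\fg(M\ot V).
\]
In the language of \cite{LZ23}, this is a string from $A$ to $B$ with $j$ connectors to a pole coloured by $V$.

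\begin{lemma}\label{lem:polar}
\begin{enumerate}
\item Fix any total order on the $Z^j_{AB}$. Then the ordered monomials in them span $\End_\fg(M\ot V)$.
\item In case {\rm(O)}, the $\psi_A$ generate $\Hom_\fg(N,\End M)$ as a left $\End_\fg(M)$-module. In case {\rm(Sp)}, the form on $N$ and the products $\psi_A\psi_B$ generate $\Hom_\fg(N\ot N,\End M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\End(M\ot V)$ is a quotient of $\mathcal K\ot\U(\fg)$, where $\mathcal K$ is $\mathrm{Cl}(N)^{\ot m}$ or $\mathrm{Cl}(N\ot\C^{2s})$. By complete reducibility, its invariants lift to invariants of $\mathrm O(N)$ or $\mathrm{Sp}(N)$. In case (O) we use here that the even and the odd part of $\mathcal K$ each map onto $\End M$.

In the associated graded algebra the generators commute up to sign, and $\fg\subset N\ot N$. By Weyl's first fundamental theorem, the invariants are spanned by complete contractions. Each of these is a product of closed cycles of factors $\fg$ and of strings ending in two factors $\psi$. The cycles are symbols of central elements of $\U(\fg)$, which act on $V$ by scalars. The strings are symbols of the $Z^j_{AB}$, and may be multiplied in any order at the cost of a sign. Induction on the degree proves (1). The same argument, with free ends and without $\U(\fg)$, proves (2).
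\end{proof}

\subsection{Application to $\fso_{2n+1}$}

\begin{theorem}\label{thm:spin}
Let $\fg=\fso_{2n+1}$ and $\la=k\om_n$, with $n\ge2$ and $k\ge1$. Then $\CQ_r=\CE_r$ for all $r$.
\end{theorem}
\begin{proof}
A \emph{vector operator} on $M$ is a $\fg$-map $N\to\End M$. It \emph{links} $\nu$ to $\nu'$ if its component between these isotypic parts is non-zero. The module $N\ot V_\nu$ is multiplicity free. Its constituents are the dominant $\nu\pm\epsilon_i$, together with $\nu$ if $\nu_n>0$. So a vector operator generates all vector operators as an $\End_\fg(M)$-bimodule if and only if it links all such pairs occurring in $M$. We then call it \emph{complete}.

The module $V$ has two extensions $V^\pm$ to $\fso_{2n+2}=\fg\oplus N$, in which $N$ acts by $\pm\Gamma$ for a vector operator $\Gamma$. Let $\Gamma_i$ denote its action on factor $i$. By \S\ref{app:okada}, $V\ot V\sim\BS^{\ot2k}$. As $V\subset\BS^{\ot k}$, it follows that $\BS^{\ot j}\ot V\sim\BS^{\ot(j+k)}$ for $j\ge k$, and that $V^{\ot s}\sim\BS^{\ot sk}$ for $s\ge2$.

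\emph{Step 1: $\Gamma_1$ is complete on $V\ot V$.} The bimodule it generates contains $\Gamma_1\pm\Gamma_2$, which is the action of $N$ on $V^+\ot V^\pm$. Suppose that $\nu'$ arises from $\nu$ by lengthening one column to length $j$. By \S\ref{app:okada}, for one choice of sign both lie in a single $\fso_{2n+2}$-constituent, whose columns have the parity of $j$. By \S\ref{app:gt}, they are linked. If $\nu_n>0$, the constituent of $V^+\ot V^+$ containing $\nu$ has a column of length $n+1$, so $\nu$ is linked to itself.

\emph{Step 2: $\Gamma_1$ is complete on $V^{\ot s}$ for $s\geq2$.} By Lemma \ref{lem:polar}(2), $\psi_1$ is complete on $\BS^{\ot sk}$. The pairs which $\psi_1$ links in a module $\BS\ot M'$ depend only on the constituents of $M'$. Hence $\psi_1$ is complete on $\BS^{\ot2k}\ot V^{\ot(s-2)}$. By Step 1, the operator $\psi_1$ on $\BS^{\ot2k}$ is a sum of operators $u\Gamma_1v$, with $\fg$-maps $v$ to and $u$ from $V\ot V$. The claim follows.

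\emph{Step 3.} As $\End V$ is multiplicity free, $\Hom_\fg(N\ot N,\End V)$ has dimension at most $3$, and at most $2$ if $k=1$. It is spanned by $(x,y)$, $\Gamma(x)\Gamma(y)$ and $\Gamma(y)\Gamma(x)$. Indeed the commutators give the action of $\fg$, and for a unit vector $x$ the operator $\Gamma(x)$ has $k+1$ eigenvalues, so that $\Gamma(x)^2$ is not a scalar if $k\ge2$.

Put $K_A=\sum_a\psi_A(x^a)\ot\Gamma(x_a)$. Then $Z^j_{AB}$ is a linear combination of $K_AK_B$, $K_BK_A$ and an element of $\End_\fg(M)$; for $A=B$ use the Clifford relation. Take $M=\BS^{\ot sk}$ in Lemma \ref{lem:polar}(1), and factor $\id_M$ through $V^{\ot s}$ between consecutive factors. We find that $\CE_{s+1}$ is generated by $\CE_s$ and the operators $\sum_a\phi(x^a)\ot\Gamma(x_a)$, where $\phi$ is a vector operator on $V^{\ot s}$. By Step 2 we may take $\phi=\Gamma_1$, which gives an operator on two factors. The theorem follows by induction on $s$.
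\end{proof}

\begin{corollary}\label{cor:spin}
For $n,k\ge2$, the module $V_{k\om_n}$ is full if and only if $(n,k)=(2,3)$, or $k=2$ and $n\le6$. In all other cases $\CA_2\ne\CE_2$. Among the full cases, $\CC_2=\CE_2$ exactly when $n\le3$. For $k=1$ we have $\CC_r=\CE_r$ for all $n$ and $r$.
\end{corollary}
\begin{proof}
We must decide when $c$, or $c$ together with $\tau$, separates the constituents $\nu$ of $V\ot V$. Here $c(\nu)=\sum\nu_i(\nu_i+2n+1-2i)$, and the signs of $\tau$ are given in \S\ref{app:okada}. For $k=1$ the values of $c$ are distinct. For $(n,k)=(2,3)$ they are $0,4,6,10,12,16,18,20,24,30$.

For $n=2$ and $k\ge4$, the constituents $(3,3)$ and $(4,1)$ have $c=30$ and the same sign. The same is true of $(2,2,2)$ and $(3,1,1)$ for $n=k=3$. By Lemma \ref{lem:levi} these coincidences persist for larger $n$.

For $k=2$, let $\nu$ have columns of lengths $n-v\ge n-u$. Then
\[
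c(2\la)-c(\nu)=u(u+3)+v(v+1),\qquad 0\le v\le u\le n.
\]
For $u\le6$ the only pairs $(u,v)$ with equal values are $(3,3),(4,1)$; $(4,3),(5,0)$; and $(5,4),(6,2)$. In each case the signs are opposite. For $n\ge7$, the pairs $(5,5)$ and $(7,0)$ have the same value and the same sign.
\end{proof}

\section{Application to $\fsp_8$}\label{sect:sp}

In this section $\fg=\fsp_8$, $N=\C^8$ and $V=V_{\om_3}\subset\Lambda^3N$. Put $Y=V_{\om_4}$.

\begin{theorem}\label{thm:sp}
We have $\CC_r=\CE_r$ for all $r$. Consequently the same holds for $(C_3,\om_2)$.
\end{theorem}

\subsection{Degrees two and three}
The constituents $V_\xi$ of $V\ot V$ are listed below, with their labels from \S\ref{app:sp}. The superscript is the sign of $\tau$.
\[
\begin{array}{c|ccccccc}
\text{label}&11&20&22&31&33&42&44\\
\xi&2\om_3&\om_2+\om_4&2\om_2&\om_1+\om_3&2\om_1&\om_2&0\\
c(\xi)/4&12^+&11^-&9^-&8^+&5^+&4^-&0^-
\end{array}
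\]
So $\CC_2=\CE_2$. The rule \eqref{eq:lep} gives the restrictions to $\CA_2$ of the multiplicity spaces in degree $3$. We record them by the values $c(\xi)/4$.
\[
\begin{array}{ll|ll|ll}
111&12&320&12,11,9,8&421&12,11,9,8,8,4\\
210&12,11&322&11,9,8&430&12,11,9,8,5,4\\
300&11&331&12,11,9,8,5&432&11,9,8,8,5,4\\
221&12,11,9&333&8&441&12,11,9,8,5,4,0\\
311&12,11,8&410&11,8&443&8,4
\end{array}
\]
These lists are distinct. The module $441$ is $H_3(\la)$, and $331$ is the analogous module for the Levi subalgebra $C_3$. Both are simple by Lemma \ref{lem:test}(4).

In the other cases, a direct sum decomposition would split the list into two parts with equal means. The only such splittings have a part $\{12,8\}$ in $320$, or a part $\{11,4\}$ in $432$. Both are excluded by Lemma \ref{lem:test}(2). Thus $\CC_3=\CE_3$.

Every partition with at most three parts, all at most $4$, and of odd size at least $3$ appears in the table. Hence $V^{\ot3}\sim(\Lambda^3N)^{\ot3}$. Replacing one factor at a time gives $V^{\ot s}\sim(\Lambda^3N)^{\ot s}$ for $s\ge3$. By \S\ref{app:sp} we obtain the following.

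\begin{lemma}\label{lem:sat}
For $s\ge3$ and $j\ge0$, every constituent of $\Lambda^{3s-2j}(N\ot\C^s)$ occurs in $V^{\ot s}$. For $s=2$ the only exception is $Y$.
\end{lemma}

\subsection{Higher degrees}
Fix $s\ge3$, let $M=\Lambda(N\ot\C^s)$, and let $e$ be the orthogonal projection onto $V^{\ot s}$. For modules $L,L'$ put
\[
\CP(L,L')=\Hom_\fg\bigl(N\ot N,\Hom(L,L')\bigr).
\]
Let $\CB$ consist of all sums of composites $u\phi v$, where $u,v$ are $\fg$-maps and $\phi\in\CP(V^{\ot s},V^{\ot s})$ acts as the identity on at least one tensor factor. Then $\CB$ is closed under Hermitian adjoints. If all constituents of $L$ and $L'$ occur in $V^{\ot j}$, with $j<s$, then $\CP(L,L')\ot\id_V^{\ot(s-j)}\subset\CB$.

\begin{lemma}\label{lem:local}
$\CP(V^{\ot s},V^{\ot s})\subset\CB$.
\end{lemma}
\begin{proof}
The algebra $\End_\fg(M)$ is generated by $\fsp_{2s}$, which normalises the span of the $\psi_A$. Apply Lemma \ref{lem:polar}(2) and induction on the degree in $\U(\fsp_{2s})$. We see that $\CP(M,M)$ is spanned by multiples of the form, by elements $u\psi_A\psi_B$ where $\psi_A\psi_B$ has exterior degree $0$ or $-2$, and by elements $\psi_A\psi_Bu$ where it has degree $2$. Here $u\in\End_\fg(M)$. Taking adjoints, it is enough to prove that $\psi_A\psi_Be\in\CB$ in degrees $0$ and $-2$.

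This operator involves at most two tensor factors. If $s\ge4$, apply Lemma \ref{lem:sat} to three factors which include them.

Let $s=3$. By Lemma \ref{lem:sat} for two factors, it suffices to prove that $\CP(V_\xi,Y)\ot\id_V\subset\CB$ for each $V_\xi\subset V\ot V$. We have $N\ot N=\C\oplus V_{\om_2}\oplus\fg$ and
\[
V_{\om_2}\ot Y=V_{\om_2+\om_4}\oplus V_{\om_1+\om_3}\oplus V_{\om_2},\qquad
\fg\ot Y=V_{2\om_1+\om_4}\oplus V_{\om_1+\om_3}\oplus Y.
\]
So there are four operators to be found, each unique up to a scalar. Three are of type $V_{\om_2}$. The fourth is of type $\fg$ and has $\xi=\om_1+\om_3$.

Consider $W=N\ot V\ot V$, and note that $N\ot V=V_{\om_1+\om_3}\oplus V_{\om_2}\oplus Y$. For $j=2,3$ let $q_j$ be the orthogonal projection of factors $1,j$ onto $Y$. A tensor in the image of both is alternating in all seven arguments and traceless. There are no non-zero primitive $7$-forms on $\C^8$, so $d=(1-q_2)+(1-q_3)$ is invertible.

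Let $\iota\in\CP(V,N)$ be contraction with $x\wedge y$, and let $\iota_1\in\CP(V^{\ot3},W)$ be its action on the first factor. Each $(1-q_j)\iota_1$ lies in $\CB$, hence so do $\iota_1$ and $q_2\iota_1$. Viewed as a map $V\ot V\to\Lambda^2N\ot Y$, the latter is a non-zero multiple of
\[
u\ot v\longmapsto\sum_a\iota_{x^a}u\ot\operatorname{pr}_Y(x_a\wedge v).
\]
This is the component of a root vector of the dual algebra $\fsp_4$ between the highest weight vectors of the $\fsl_2\times\fsl_2$-types $F_1\boxtimes F_1$ and $F_2\boxtimes F_0$. For $\fso_5\supset\fso_4$ these are the adjacent types $(1,0)$ and $(1,1)$. By \S\ref{app:gt}, the component is non-zero for each of the three $\xi$ in question. This gives the three operators of type $V_{\om_2}$.

Let $X_j\in\CP(W,W)$ be the action of $\fg$ on factor $j$. The operator $(1-q_2)X_3=X_3(1-q_2)$ lies in $\CB$, since $1-q_2$ factors through copies of $V\ot V$. So does $(1-q_3)X_3(1-q_3)$, which is the identity on factor $2$. Hence $dX_3d$ and $X_3$ lie in $\CB$, and by symmetry so does $X_2$. As $N\ot V$ is simple for $\fg\oplus\fg$, the operator $X_2$ links $Y$ to another constituent, which can only be $V_{\om_1+\om_3}$. This gives the fourth operator.
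\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
Assume that $\CC_s=\CE_s$, with $s\ge3$. In Lemma \ref{lem:polar}(1), let the $Z^j_{AB}$ of exterior degree $-2$ act first, then those of degree $0$, then those of degree $2$. In a non-zero product $eZ\cdots Ze$, all intermediate degrees are then of the form $3s-2j$ with $j\geq 0$. By Lemma \ref{lem:sat}, we may factor through $V^{\ot s}$ at every stage. So $\CE_{s+1}$ is generated by the operators
\[
\sum_{a,b}\phi(x^a\ot x^b)\ot(x_a,\BH^jx_b),\qquad\phi\in\CP(V^{\ot s},V^{\ot s}).
\]
By Lemma \ref{lem:local}, these are sums of products of $\fg$-endomorphisms of at most $s$ factors. Thus they lie in $\CC_{s+1}$. The statement for $C_3$ follows from Lemma \ref{lem:levi}.
\end{proof}

\section{Application to exceptional Lie algebras}\label{sect:exc}

\subsection{Reduction to new modules}
For both remaining modules, $V$ is self-dual, $V$ occurs in $V\ot V$, and $\CC_2=\CE_2$. Let $p$ be the projection of the first two factors onto $V$. Call a simple submodule of some $H_r(\mu)$ \emph{new} if $p$ kills it. Predecessors of new modules are new.

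\begin{lemma}\label{lem:new}
Let $r\ge3$ and $\CC_{r-1}=\CE_{r-1}$. The projection $p^0$ of two factors onto the trivial module kills every new module. If every new $H\subset H_r(\mu)$ equals $H_r(\mu)$, and its isomorphism class determines $\mu$, then $\CC_r=\CE_r$.
\end{lemma}
\begin{proof}
The first claim follows from $p^0_{12}p_{23}p^0_{12}=p^0_{12}/\dim V$. Next, $pH_r(\mu)\cong H_{r-1}(\mu)$, and the $t_{1j}+t_{2j}$ and $t_{ij}$ with $i,j\ge3$ induce the action of $\CC_{r-1}$ on it. So a simple submodule $H$ which is not new satisfies $pH=pH_r(\mu)$. There is at most one such submodule in $H_r(\mu)$, and it determines $\mu$.
\end{proof}

\subsection{The module $(F_4,\om_4)$}

\begin{proposition}\label{prop:f4}
For $(F_4,\om_4)$ we have $\CC_r=\CE_r$ for all $r$.
\end{proposition}
\begin{proof}
Let $\theta$ be the highest root, with $(\theta,\theta)=2$, and call $(\mu,\theta)$ the level of $\mu$. Then $V\ot V=\mathbf1\oplus\mathbf{26}\oplus\mathbf{52}\oplus\mathbf{273}\oplus\mathbf{324}$, with $c=0,12,18,24,26$. These are all the simple modules of level at most $2$.

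By Lemma \ref{lem:levi}, the $H_r(\mu)$ of level $r$ are the multiplicity spaces for the natural module of $C_3$. They are simple and distinct by Brauer's theorem. It remains to prove, by induction on $r\ge3$, that no new $H\subset H_r(\mu)$ has level less than $r$.

Let $r=3$. The possible eigenvalues of $2t_{12}$ on $H$ are $-6,0,2$, and their mean $(c(\mu)-36)/3$ is negative. So $\mathbf{52}$ is a predecessor. As $\mathbf{52}\ot\mathbf{26}=\mathbf{26}\oplus\mathbf{273}\oplus\mathbf{1053}$, the eigenvalue $-6$ occurs once, and the mean is $-8$ or $-4$. But the mean of such a spectrum is either $-6$ or at least $-3$.

Let $r=s+1\ge4$. A predecessor $\nu$ has level $s$, and restricts to a $C_3$-weight $(a,b,d)$ with $a+b+d\equiv s \pmod 2$. With $m=a+b$,
\[
2c(\nu)=s(s+16)+a(a+6)+b(b+4)+d(d+2)\ge s(s+16)+\tfrac12m^2+5m.
\]
Now $\mu-\nu$ is a weight of $V$ of level at most $0$. The highest of these is the $C_3$-weight $(1,1,0)$, so $c(\mu)-c(\nu)\le m+6$. Therefore
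\[
\Delta(\nu,\mu)\ge s^2-2s-6+\tfrac12m^2+(6-s)m.
\]
The right side is positive for $s=3$, where $m\ge1$, and for $4\le s\le6$. For $s\ge6$ it is at least $\frac12s^2+4s-24>0$. This contradicts \eqref{eq:trace}.
\end{proof}

\subsection{The adjoint module of $G_2$}
Write $(a,b)=a\om_1+b\om_2$, so that $\la=(0,1)$, and call $2a+3b$ the level. The positive roots are $(0,1)$, $(3,-1)$, $(1,0)$, $(-1,1)$, $(2,-1)$, $(-3,2)$. The first three form a chain in the dominance order, above all other weights of $V$. Normalise
\[
c(a,b)=a^2+3ab+3b^2+5a+9b.
\]
The values of $c$ up to $54$ are $0,6,12,14,21,24,30,32,36,42,45,50,54$, each attained once, and $108$ is not a value. Recall that $[V_\nu\ot V:V_\mu]\le1$ for $\mu\ne\nu$, while $[V_\nu\ot V:V_\nu]$ is the number of non-zero coordinates of $\nu$.

The constituents of $V\ot V$ other than $V$ and $\C$ are $(0,2)$, $(3,0)$, $(2,0)$. On them $2t=6,0,-10$ and $\tau=1,-1,1$. Let $\delta=16/3$, and let $e$ now denote $\delta$ times the projection onto $(2,0)$. On new modules of degree at least $3$ we have
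\begin{equation}\label{eq:g2}
2t=3(1+\tau-e).
\end{equation}

We recall some facts about the Brauer algebra $B_r(\delta)$ for $\delta\notin\mathbb Z$ \cite{W88,N}. It is semi-simple, with simple modules $D_r(\pi)$ for the partitions $\pi$ of $r-2f$, $f\geq0$. The restriction of $D_r(\pi)$ is the sum of the $D_{r-1}(\pi')$ with $\pi'$ differing from $\pi$ by one box. The element $\sum_{i<j}(\tau_{ij}-e_{ij})$ acts by $\operatorname{ct}(\pi)-f(\delta-1)$, where $\operatorname{ct}$ is the sum of the contents. So if $D_r(\pi)$ is a new submodule of $H_r(\mu)$, then
\begin{equation}\label{eq:content}
c(\mu)=12r+3\tbinom r2+3\operatorname{ct}(\pi)-13f.
\end{equation}
Call $\pi$ \emph{admissible} if it is $(x,y)\vdash r$, $(x,y,1)\vdash r$ or $(x,y)\vdash r-2$. Put $d=0,1,2$ in these three cases, and $\mu_r(\pi)=(3y+d,x-y)$. Substitution shows that $\mu_r(\pi)$ satisfies \eqref{eq:content}. Its level is $3r-d$, and it determines $\pi$.

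\begin{proposition}\label{prop:g2}
For $(G_2,\om_2)$ we have $\CC_r=\CE_r$ for all $r$. For $r\ge3$, every new module is one of the following:
\begin{enumerate}
\item[(B)] $H_r(\mu_r(\pi))\cong D_r(\pi)$, with $\pi$ admissible;
\item[(X)] $H_r(1,r-2)$, which for $r\ge4$ has the predecessor $(1,r-3)$;
\item[(Y)] $H_3(1,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H\subset H_r(\mu)$ be new, and first take $r=3$. Each of $6,0,-10$ occurs at most once as an eigenvalue of $2t_{12}$. The spectrum $\{6,-10\}$ is excluded by Lemma \ref{lem:test}(2). In the other cases the mean determines $\mu$:
\[
\begin{array}{c|cccccc}
\text{spectrum}&6&6,0&0&6,0,-10&0,-10&-10\\
\mu&(0,3)&(3,1)&(4,0)&(2,1)&(1,1)&(1,0)
\end{array}
\]
None of these $\mu$ occurs in $V\ot V$, so every simple submodule of $H_3(\mu)$ is new and has the same spectrum. Since predecessors occur only once, $H=H_3(\mu)$.

The first three modules have $e=0$ and are of type (B). The fourth has a basis $w_1,w_2,w_3$ permuted by $\Sym_3$, where $w_3$ spans the image of $e_{12}$. Write $e_{12}w_1=gw_3$. The coefficient of $w_3$ in $\sum(\tau_{ij}-e_{ij})w_1$ is $1-g$, and it vanishes by \eqref{eq:sum} and \eqref{eq:g2}. So this module is $D_3((1))$.

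Now let $r\ge4$, and assume the proposition in lower degrees.

\emph{Case 1: all predecessors are of type} (B). Each defining relation of the Brauer algebra either involves at most three factors or concerns disjoint factors. So these relations hold on $H$, and $H\cong D_r(\pi)$, where all partitions in the restriction are admissible. If $\pi$ is not admissible, then $(\pi,r)$ is $((2,2,2),6)$, $((1^4),4)$ or $(\varnothing,4)$. By \eqref{eq:content}, $c(\mu)$ would be $108$, $48$ or $40$, which is impossible.

Thus $\pi$ is admissible and $c(\mu)=c(\mu_r(\pi))$. Removing a box from $\pi$ gives a predecessor $\nu$ such that $\mu_r(\pi)-\nu$ is one of the three highest roots. As $\mu-\nu$ is a weight of $V$, the weights $\mu$ and $\mu_r(\pi)$ are comparable. Since $c$ increases strictly along the dominance order, $\mu=\mu_r(\pi)$.

\emph{Case 2: $r\ge5$ and $\nu=(1,r-3)$ is a predecessor.} Put $\beta=\mu-\nu$ and $\kappa=(1,r-4)$. The level of $\kappa$ is too small for it to precede a module of type (B). If $\beta=0$, then for the same reason $\nu$ is the only predecessor of $H$, and $\Delta(\nu,\nu)=6(r^2-4r-1)\neq0$ contradicts \eqref{eq:trace}. So $\beta\ne0$, and $H_{r-2}(\kappa)$ occurs exactly once in $H$. Lemma \ref{lem:test}(3) gives
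\[
c(1,r-2)-c(\mu)=30-c(\xi)\in\{0,6,16\}.
\]
For the four highest roots $\beta$ the left side is $0$, $3r-6$, $3r-2$, $3r$. For the other $\beta$ with $\mu$ dominant it is at least $6r-6$. So either $\beta=(0,1)$, or $\beta=(1,0)$ and $\xi=(2,0)$. The latter is impossible, since $\mu-\kappa=(1,1)$ is not a weight of $V_{(2,0)}$. Hence $\mu=(1,r-2)$.

\emph{Case 3: $r=4$ and $(1,1)$ or $(1,0)$ is a predecessor.} Apart from $(1,2)$, the constituents of $V_{(1,1)}\ot V$ and $V_{(1,0)}\ot V$ are the six $\mu$ below. The table gives $\frac12\dim H_3(\nu)\,\Delta(\nu,\mu)$ for each new $\nu$ such that $\mu-\nu$ is a weight of $V$, repeated where $m_\nu=2$ is possible.
\[
\begin{array}{c|ccccc}
\mu\backslash\nu&(1,0)&(1,1)&(4,0)&(2,1)&(3,1)\\\hline
(4,0)&&-36&12&12&60\\
(2,1)&&-28&16&24,\,24&68\\
(3,0)&&-12&24&48&84\\
(1,1)&-33&-6,\,-6&27&57&\\
(2,0)&-26&8&&78&\\
(1,0)&-18&24&&&
\end{array}
\]
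No non-empty selection from a row has sum zero. By \eqref{eq:trace}, $\mu=(1,2)$, and then $(1,1)$ is a predecessor.

In all three cases $V_\mu$ does not occur in $V^{\ot(r-1)}$. For type (B) this follows from the level. The weight $(1,r-2)$ has too high a level to occur in $V^{\ot(r-2)}$, and is not among the new weights of degree $r-1$. Hence all simple submodules of $H_r(\mu)$ are new. By the above they share a predecessor which occurs only once, so $H=H_r(\mu)$. The predecessors of $H$ determine the case, and in Case 1 the module determines $\pi$. So $H$ determines $\mu$, and Lemma \ref{lem:new} applies.
\end{proof}

\section{Proofs of the classification theorems}

\subsection{Proof of Theorem \ref{thm:main}}
Conditions (a) and (b) are equivalent by Lemma \ref{lem:braid}, and (b) implies (c). Corollaries \ref{cor:reduce} and \ref{cor:spin} show that (c) implies (d). The modules in (i) are full by \cite{LZ06}, and satisfy $\CC_2=\CE_2$. Those in (ii) and (iii) are full by Corollary \ref{cor:spin}, Theorem \ref{thm:sp} and Propositions \ref{prop:f4} and \ref{prop:g2}. The same results determine when $\CC_r=\CE_r$ for all $r$, which gives the statement about pure braids. \qed

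\subsection{Proof of Theorem \ref{thm:groups}}
Let $\Sigma$ be the group of diagram automorphisms which fix $\la$. Let $\widetilde G\subset \mathrm{GL}(V)$ be generated by $\exp\fg$ and by $\Sigma$, acting so as to fix the highest weight vector. Put $\widetilde\CE_r=\End_{\widetilde G}(V^{\ot r})\supset\CA_r$. A group commuting with $t$ normalises $\fg$, so it lies in $\C^*\widetilde G$. We must therefore decide when $\CA_r=\widetilde\CE_r$ for all $r$. By Theorem \ref{thm:main} we may assume that $\Sigma\ne1$.

\subsubsection*{Necessity}
The algebra $\widetilde\CE_2$ must be commutative, and the two weights of any coincidence must be $\Sigma$-conjugate. Hence $(\fg,V)$ contains none of the following pairs.
\begin{itemize}
\item $(A_2,k\om_1)$ with $k\ge2$. In Proposition \ref{prop:obs}(1), the weights $3\la-\mu$ are $k\alpha_1+\alpha_2$ and $(k+1)\alpha_1$.
\item The adjoint modules of $A_m$ $(m\ge3)$, $D_4$ and $E_6$. These have two abelian ideals, of dimension $3$, $5$ and $5$ respectively, whose weights have different heights.
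\item $(A_5,\om_3)$. Here $\Lambda^2V$ is the sum of $\C$ and a simple module, and there are two Borel-stable isotropic subspaces of dimension $4$ whose weights have different heights.
\item $(A_4,\om_2+\om_3)$. The constituents $(2,0,0,0,-2)$ and $(2,1,-1,-1,-1)$ of $S^2V$ both have $c=24$.
\end{itemize}

Suppose that two nodes in the support of $\la$ are joined by a path $P$ containing no other such node. Then $\mu=2\la-\sum_{i\in P}\alpha_i$ has multiplicity $2$ in $V\ot V$. Some element of $\Sigma$ must reverse $P$, since otherwise the stabiliser of $\mu$ acts trivially on $H_2(\mu)$. By the list above, $P$ has only two nodes, so $\fg=A_{2m}$ and $\la=k(\om_m+\om_{m+1})$. For $k\ge2$ the weight $2\la-2\alpha_m-2\alpha_{m+1}$ has multiplicity $3>|\Sigma|$. Thus $k=1$, and $m=1$ by the last item.

Otherwise $\la=\om_i$, with $i$ fixed by $\Sigma$. The list leaves $(D_n,\om_1)$, $(E_6,\om_4)$, and $(D_n,\om_i)$ with $n\ge5$ and $1<i\le n-2$. In the last two cases $i$ is the middle of a subdiagram $A_3$ whose ends are not $\Sigma$-conjugate, and Proposition \ref{prop:obs}(2) applies.

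\subsubsection*{Sufficiency}
For $(D_n,\om_1)$ this is Brauer's theorem. Let $V=\fsl_3$, on which $\Sigma$ acts by transposition up to conjugation. The simple $\widetilde G$-modules are $[a,b]=V_{(a,b)}\oplus V_{(b,a)}$ for $a\ne b$, and $(a,a)^\pm$, where $+$ marks the Cartan power of $V$. We take $c(a,b)=\frac23(a^2+ab+b^2)+2a+2b$. Lemma \ref{lem:test} holds for the multiplicity spaces of $\widetilde G$, with the same proof.

The constituents $(2,2)^+$, $[3,0]$, $(1,1)^-$, $(1,1)^+$, $(0,0)^+$ of $V\ot V$ have $2t=4^+$, $0^-$, $-6^-$, $-6^+$, $-12^+$, where the superscripts on these numbers give $\tau$. So $\CA_2=\widetilde\CE_2$. In degree $3$ the spectra other than that of $H_3(\la)$ are
\[
\begin{array}{ll|ll|ll}
(3,3)^+&4^+&(2,2)^\pm&4^+,0^-,-6^\pm&(1,1)^-&0^-,-6^+,-6^-\\
{[4,1]}&4^+,0^-&[3,0]&4^+,0^-,-6^+,-6^-&(0,0)^\pm&-6^\pm
\end{array}
\]
They are distinct, and none has a proper part with the same mean. Hence $\CA_3=\widetilde\CE_3$. Lemma \ref{lem:new} now holds for $\CA_r$ with $r\ge4$, because $\CA_3$ contains the flip of the fused factor with another factor.

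Call $\mu$ a \emph{boundary} weight if it is $\Sigma$-conjugate to some $(a,b)$ with $2a+b=3r$. By Lemma \ref{lem:levi} these give the distinct two-row Specht modules. We claim that the only other new modules are $(r-1,r-1)^-$ and, for $r=3$, the module $(0,0)^-$. This holds for $r=3$.

Let $r=s+1\ge4$, and let $H\subset H_r(\mu)$ be new, with $\mu$ not a boundary weight. A boundary predecessor $(a,b)$, with $2a+b=3s$, has $c(\mu)-c(a,b)\le2b+4$, whence $\Delta\ge(b-s+2)^2+2s^2-6>0$. So there is a predecessor with $\Delta\le0$ which is not a boundary weight. If $s=3$ and $(0,0)^-$ is a predecessor, then $\mu=(1,1)^-$, and the left side of \eqref{eq:trace} is $-36$ or $48$. Therefore $\nu=(s-1,s-1)^-$ is a predecessor, and $\Delta(\nu,\mu)\le0$.

If $\mu-\nu$ is not a positive root, then $\Delta\ge4s^2-6s-10>0$. If it is a simple root, then $\Delta=2(s-4)(s+1)$, so $s\le4$. Lemma \ref{lem:test}(3) with $\kappa=(s-2,s-2)^-$ then makes $4-2s\in\{-2,-4\}$ an eigenvalue of $2t$, which is false. Hence $\mu=(s,s)^-$. This weight does not occur in $V^{\ot s}$. So every simple submodule of $H_r(\mu)$ is new and contains the unique copy of $H_s(\nu)$. Thus $H=H_r(\mu)$, its predecessors distinguish it from the boundary modules, and Lemma \ref{lem:new} completes the induction. \qed

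\section{Comments and outlook}

\subsection{Equations of reductive monoids}
Let $G$ be the group generated by $\exp\fg$, and let $J$ be the ideal of the closure of $\C^*G$ in $\End V$. The annihilator of $J_r$ in $S^r(\End V)$ is the span of the $g^{\ot r}$, which is the commutant of $\CE_r$. The annihilator of the part generated by $J_2$ is the commutant of $\CQ_r$. So $J$ is generated by quadrics if and only if $\CQ_r=\CE_r$ for all $r$. This holds for every module in Theorem \ref{thm:main}, and by Theorem \ref{thm:spin} for every Cartan power of a spin module of type $B$.

\subsection{Outlook}
We have not classified the modules with $\CQ_r=\CE_r$ for all $r$. Nor have we determined the roots of unity at which the ten dualities of Theorem \ref{thm:main}(iii) persist. For the Lie superalgebras of \cite{LZ23}, the semi-simplicity used throughout this paper fails, and the corresponding classification would require other arguments.

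\appendix
\section{Classical branching rules}

We state the published results used above.

\subsection{Orthogonal Lie algebras}\label{app:gt}
Write $\fso_{m+1}=\fso_m\oplus\C^m$. A simple $\fso_{m+1}$-module restricts to $\fso_m$ without multiplicities, according to the interlacing rule. If $\nu$ and $\nu+\epsilon_i$ both occur, then the action of $\C^m$ has a non-zero component between them. If $m$ is odd and the last coordinate of the highest weight is non-zero, then it also has a non-zero component from each $\nu$ to itself. These facts are read off from the Gelfand--Tsetlin formulae \cite{GT}.

\subsection{Cartan powers of spin modules}\label{app:okada}
Let $V^\pm$ be the $\fso_{2n+2}$-modules with highest weights $\frac k2(1,\dots,1,\pm1)$. Regard a partition as having exactly $k$ columns, some possibly empty. Then $V^+\ot V^+$ and $V^+\ot V^-$ are multiplicity free. Their highest weights are the partitions with at most $n+1$ rows whose column lengths are all congruent modulo $2$ to $n+1$ and to $n$ respectively \cite{O}.

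Restriction to $\fso_{2n+1}$ removes at most one box from each column. So $V_{k\om_n}^{\ot2}$ contains each partition $\nu$ with at most $n$ rows and $k$ columns exactly once. The highest weight vector of $V_\nu$ is the Cartan product of the highest weight vectors of its columns in $\BS\ot\BS$. The sign of $\tau$ on $V_\nu$ is therefore a product over the $k$ columns, in which a column of length $n-u$ contributes $(-1)^{u(u+1)/2}$.

\subsection{Symplectic Lie algebras}\label{app:sp}
Let $N=\C^{2n}$. By skew Howe duality \cite{H},
\[
\Lambda(N\ot\C^r)=\bigoplus_\pi V_{\mu(\pi)}\ot L_\pi,\qquad \mu(\pi)=\sum_{i=1}^r\om_{n-\pi_i},\qquad\om_0=0,
\]
as a module for $\fsp_{2n}\times\fsp_{2r}$. The sum is over partitions with at most $r$ parts, all at most $n$. We call $\pi$ the label of $\mu(\pi)$. The $\fsp_{2r}$-weight space of weight $(m_1,\dots,m_r)$ is $\bigotimes\Lambda^{n-m_i}N$. The weight $(1,\dots,1)$ occurs in $L_\pi$ exactly when $|\pi|-r$ is even and non-negative.

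Let $F_j$ be the simple $\fsl_2$-module of dimension $j+1$, with $F_j=0$ for $j<0$. For $V=V_{\om_{n-1}}$, the space $H_r(\mu(\pi))$ is the multiplicity space of $F_1\boxtimes\dots\boxtimes F_1$ in $L_\pi$. For $r=2$ it is one-dimensional if $\pi=(x,y)\ne(0,0)$ and $x-y\in\{0,2\}$, and zero otherwise. For such $(x,y)$, its multiplicity in the degree $3$ space labelled $(a,b,d)$ is the multiplicity of $F_1$ in
\begin{equation}\label{eq:lep}
\Hom_{\fsp_4}(L_{(x,y)},L_{(a,b,d)})\cong F_{a-\max(b,x)}\ot F_{\min(b,x)-\max(d,y)}\ot F_{\min(d,y)}.
\end{equation}
This is the branching rule of Lepowsky; see \cite{WY}.

\end{document}
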